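\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Dist}{Dist}

\title[The distortion spectrum of free subgroups]{The distortion spectrum of free subgroups\\ of right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct one right-angled Artin group in which every superadditive, polynomially bounded function satisfying a mild computability condition is the distortion of a finitely generated free subgroup. In particular, there is no gap between linear and quadratic distortion in right-angled Artin groups: the functions $n^{\sqrt2}$, $n\log n$ and $n\log\log n$ all occur. We also determine exactly the real numbers $\alpha$ for which $n^\alpha$ is the distortion of a free subgroup of a right-angled Artin group. The same results hold in suitable braid groups and mapping class groups. Finally, we use a Bestvina--Brady subgroup to give an explicit example with distortion $n^{3/2}$.
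\end{abstract}

\maketitle

\section{Introduction}

A finite simplicial graph $\Gamma$ determines a \emph{right-angled Artin group} $A_\Gamma$, with one generator for each vertex and one commutation relation for each edge. The \emph{distortion} of a finitely generated subgroup compares its own word metric with the metric it inherits from $A_\Gamma$. Tran \cite{Tran} showed that the Bestvina--Brady subgroup \cite{BB} of a connected graph has either linear or quadratic distortion. He deduced that free subgroups of every rank at least $3$ can be distorted, whereas those of rank $2$ cannot, by a theorem of Carr \cite{Carr}. This leads to the problem of finding all the distortion functions of free subgroups of right-angled Artin groups.

The jump from linear to quadratic distortion appears in other settings. It occurs in $3$--manifold groups \cite{HN,NS}, which include the right-angled Artin groups of trees. It also occurs in $F_2\times F_2$. There the distortion functions of finitely generated subgroups are the Dehn functions of finitely presented groups \cite{OS}, so the jump is Gromov's isoperimetric gap \cite{Gromov}; above $n^2$ one gets a dense set of exponents \cite{BrBr,SBR,Ol18}. In hyperbolic groups the gap extends up to the exponential function \cite{Kap}. See \cite{DR,Nguyen} for recent work on hyperbolic and free-by-cyclic groups. General finitely presented groups have no such gap, even for cyclic subgroups \cite{Ol97}. However, cyclic subgroups of right-angled Artin groups are undistorted, and we know of no earlier subgroup of a right-angled Artin group with distortion strictly between $n$ and $n^2$.

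Our first theorem realizes a large class of functions, which we call \emph{admissible} (Definition \ref{admissible}). It contains every superadditive, polynomially bounded function $f$ for which $\log f(2^j)$ can be computed up to bounded error in time $2^{o(j)}$.

\begin{thm}\label{main}
There is a five-dimensional right-angled Artin group $A_\Lambda$ such that every admissible function is equivalent to the distortion of a finitely generated free subgroup of $A_\Lambda$.
\end{thm}

\begin{cor}\label{nogap}
The group $A_\Lambda$ has finitely generated free subgroups with distortion $n\log n$ and $n\log\log n$. For every computable, nondecreasing, unbounded function $g\colon\N\to\N$, it has a distorted finitely generated free subgroup whose distortion is dominated by $n\,g(n)$.
\end{cor}

There are only countably many finitely generated subgroups, so some restriction on $f$ is needed. For power functions we find the exact one.

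\begin{thm}\label{exponents}
For a real number $\alpha\geq1$ the following are equivalent.
\begin{enumerate}
\item Some finitely generated free subgroup of $A_\Lambda$ has distortion $n^\alpha$.
\item Some finitely generated free subgroup of a right-angled Artin group has distortion $n^\alpha$.
\item Some finitely generated free subgroup of a finitely generated group with word problem in $\mathrm{NP}$ has distortion $n^\alpha$.
\item There is a nondeterministic Turing machine which on input $m$ runs in time $2^{O(2^m)}$, outputs only rational numbers that are at most $\alpha$, and has a run with output at least $\alpha-2^{-m}$.
\end{enumerate}
\end{thm}

Condition (4) holds if the first $m$ binary digits of $\alpha$ can be computed in time $O(2^{2^m})$. Thus it holds for $e$, $\pi$ and all algebraic numbers $\alpha\geq 1$.

\begin{cor}\label{others}
Theorems \ref{main} and \ref{exponents} remain true when $A_\Lambda$ is replaced by a suitable braid group, or by the mapping class group of a suitable surface.
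\end{cor}

We prove Theorem \ref{main} by encoding a machine in a subgroup. The machine is related to the $S$--machines of \cite{SBR}, and its arithmetic part follows Conway \cite{Conway}. As in the classical proofs of the Novikov--Boone theorem, a stable letter commutes with the record of a computation and so makes that record cancel. The closest use of this device is in Kazachkov's solution of the membership problem for right-angled Artin groups \cite{Kaz}; see also \cite{LS}. We also use Mihailova's construction \cite{Mih} and the embedding theorem of Birget, Ol'shanskii, Rips and Sapir \cite{BORS}.

The difficulty is the upper bound, since it must hold for incorrect computations as well as correct ones. We record every step in one free group, and we record a chosen set of steps again in a second free group that commutes with the first. The stable letter cancels only the first record, and an error in the computation prevents the second record from cancelling.

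For a single subquadratic example no machine is needed. Tran's theorem leads to the following one.

\begin{thm}\label{example}
There is a four-dimensional right-angled Artin group on $12$ vertices that contains a free subgroup of rank $5$ with distortion $n^{3/2}$.
\end{thm}

We do not know whether there is a gap in dimensions $2$ and $3$, or whether non-free subgroups have exponents other than those in Theorem \ref{exponents}.

\section{Right-angled Artin groups, subgroup distortion, and admissible functions}

Throughout, $\N=\{1,2,\dots\}$ and logarithms have base $2$. We measure length in $A_\Gamma$ using the vertex generators. A subgroup generated by a set of vertices is called \emph{special}. It is a retract of $A_\Gamma$, by the map that kills the other vertices. The \emph{dimension} of $A_\Gamma$ is the largest size of a clique in $\Gamma$.

\begin{defn}
For nondecreasing functions $f$ and $g$ on $\N$ we write $f\preceq g$, and say that $f$ is \emph{dominated} by $g$, if there is $C\in\N$ with $f(n)\leq Cg(Cn)+Cn$ for all $n$. The functions are \emph{equivalent}, written $f\sim g$, if each dominates the other.
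\end{defn}

\begin{defn}
Let $H\leq A$ be finitely generated groups with word lengths $\abs{\cdot}_H$ and $\abs{\cdot}_A$. The \emph{distortion} of $H$ in $A$ is
\[\Dist^H_A(n)=\max\{\abs{h}_H : h\in H,\ \abs{h}_A\leq n\}.\]
We consider it up to equivalence, so the generating sets do not matter. The subgroup is \emph{undistorted} if its distortion is linear.
\end{defn}

\begin{rem}\label{graphproduct}
A graph product of finitely generated free groups is a right-angled Artin group. The length of an element is the sum of the lengths of the syllables in a reduced expression \cite{Green}. Hence embeddings of the vertex groups in other finitely generated free groups induce an undistorted embedding of the graph products. Composing with an undistorted embedding does not change the distortion of a subgroup.
\end{rem}

\begin{defn}\label{admissible}
A function $f\colon\N\to[1,\infty)$ is \emph{admissible} if the following conditions hold.
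\begin{enumerate}
\item $f(m+n)\geq f(m)+f(n)$ for all $m,n$, and $f$ is bounded by a polynomial.
\item For every $\epsilon>0$ there are a constant $C$ and a nondeterministic Turing machine which on input $j$ runs in time $C2^{\epsilon j}$, outputs only integers $\lambda\leq\log f(2^j)$, and has a run with output $\lambda\geq\log f(2^j)-C$.
\end{enumerate}
Here and in Theorem \ref{exponents}, a run may halt without output.
\end{defn}

An admissible function is increasing and satisfies $f(n)\geq n$. The next theorem allows us to express condition (2) in a group.

\begin{thm}[Birget--Ol'shanskii--Rips--Sapir {\cite[Theorem 1.1]{BORS}}]\label{bors}
Suppose that the word problem of a finitely generated group is accepted by a nondeterministic Turing machine in time at most $T(n)$, where $T^4$ is superadditive. Then the group embeds in a finitely presented group whose Dehn function is dominated by $n^2T(n^2)^4$.
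\end{thm}

For $N\in\Z$ put
\[W_N=b\,a^N\,b\,a^{-N}\,b^{-1}a^N\,b^{-1}a^{-N}.\]

\begin{lem}\label{groupQ}
There is an absolute constant $\kappa\geq2$ with the following property. Let $R\subset\N$ be accepted by a nondeterministic Turing machine in time $O(N^2)$, where the input $N$ is written in unary. Then there is a finite presentation $Q=\langle S\mid\mathcal R\rangle$ with $a,b\in S$ such that:
\begin{enumerate}
\item $W_N=1$ in $Q$ if and only if $N=0$ or $\abs{N}\in R$.
\item For $N\in R$, the element $(W_N,1)$ of $F(S)\times F(S)$ is a product of $O(N^\kappa)$ elements $(s,s)^{\pm1}$ and $(r,1)^{\pm1}$ with $s\in S$ and $r\in\mathcal R$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q_0=\langle a,b\mid W_N,\ N\in R\rangle$ and $b_i=a^iba^{-i}$. Then $Q_0$ is the semidirect product with $\langle a\rangle$ of the infinitely generated right-angled Artin group on the $b_i$, in which distinct $b_i$ and $b_j$ commute exactly when $\abs{i-j}\in R$. Since $W_N$ is the commutator of $b_0$ and $b_N$, statement (1) holds in $Q_0$.

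A word of length $n$ with exponent sum zero in $a$ can be rewritten as a word of length at most $n$ in the $b_i$ with $\abs{i}\leq n$. To certify that it is trivial, guess a subset of $R\cap[1,2n]$ and verify its members. Then guess at most $n^2$ cancellations and swaps, permitted by this subset, that reduce the word to the empty word. This takes time $O(n^5)$. By Theorem \ref{bors}, $Q_0$ embeds in a finitely presented group $Q$ with Dehn function $O(n^{42})$. We include $a$ and $b$ among its generators.

For $N\in R$, a van Kampen diagram expresses $W_N$ as a product of $O(N^{42})$ conjugates $ur^{\pm1}u^{-1}$ with $\abs{u}=O(N^{42})$. As in \cite{Mih}, we have $(uru^{-1},1)=(u,u)(r,1)(u,u)^{-1}$. Thus $\kappa=84$ suffices.
\end{proof}

\section{Connection between register machines and free subgroups}

\begin{defn}
A \emph{machine} $M$ consists of the following data.
\begin{enumerate}
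\item Four finitely generated free groups $G_1,\dots,G_4$, called \emph{registers}. We put $G=G_1\times G_2\times G_3\times G_4$.
\item A finite connected graph $\Theta$, with loops allowed, and a base vertex $o$. Each edge is either \emph{charged} or \emph{uncharged}.
\item For each oriented edge $e$, a nonempty set $Z_e\subset\{1,2,3,4\}$ and an element $g_e\in G$ whose coordinates in $Z_e$ are trivial. For the reverse edge we require $Z_{\bar e}=Z_e$ and $g_{\bar e}=g_e^{-1}$.
\end{enumerate}
We say that $e$ \emph{tests} register $i$ if $i\in Z_e$.
\end{defn}

\begin{defn}
A path $p=e_1\cdots e_n$ is \emph{reduced} if no edge is followed by its reverse. Its length is $\abs{p}=n$. Given initial \emph{contents} $g\in G$, the contents after $j$ steps are $g\,g_{e_1}\cdots g_{e_j}$. The path is \emph{legal from $g$} if each edge tests only registers that are trivial at that moment. Such a path \emph{stops with error $\gamma$} if some edge leaving its last vertex tests a register whose content at that moment is $\gamma\neq1$. A path starting at $o$ is called \emph{legal} if it is legal from the identity.
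\end{defn}

\begin{defn}\label{AM}
The right-angled Artin group $A_M$ is generated by bases of the $G_i$, a letter $\theta_e$ for each edge, a letter $v_e$ for each charged edge, and a letter $t$. Here $\theta_{\bar e}=\theta_e^{-1}$ and $v_{\bar e}=v_e^{-1}$. The relations are the following.
\begin{enumerate}
\item $G_i$ commutes with $G_j$ for $i\neq j$.
\item $\theta_e$ and $v_e$ commute with $G_i$ for $i\notin Z_e$.
\item Every $\theta_e$ commutes with every $v_{e'}$ and with $t$.
\end{enumerate}
Put $v_e=1$ if $e$ is uncharged, and let $w(e)=\theta_ev_eg_e$. The three factors commute, so $w(\bar e)=w(e)^{-1}$. We extend $w$ multiplicatively to paths and define
\[H_M=\bigl\langle\, w(\pi_1(\Theta,o)),\ t\,\bigr\rangle\leq A_M .\]
\end{defn}

Let $A_M^0$ be the special subgroup generated by all letters except $t$. Let $F$ and $V$ be the free groups generated by the $\theta_e$ and by the $v_e$. We write $\theta\colon A_M^0\to F$ and $v\colon A_M^0\to V$ for the retractions, and abbreviate $\theta(w(p))$ and $v(w(p))$ to $\theta(p)$ and $v(p)$. Let $F^{(i)}\leq F$ and $V^{(i)}\leq V$ be generated by the letters of the edges that do not test register $i$. For $g\in A_M^0$, let $\norm{g}$ be the least length of an element of the double coset $FgF$.

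\begin{lem}\label{universal}
There is a five-dimensional right-angled Artin group $A_\Lambda$ that contains every $A_M$ as an undistorted subgroup.
\end{lem}

\begin{proof}
For each nonempty $Z\subset\{1,2,3,4\}$, the letters $\theta_e$ with $Z_e=Z$ generate a free group, and so do the letters $v_e$ with $Z_e=Z$. The group $A_M$ is the graph product of these free groups, the four registers and $\langle t\rangle$, over a graph that does not depend on $M$. Let $A_\Lambda$ be the graph product of copies of $F_2$ over this graph, and apply Remark \ref{graphproduct}.

A clique contains at most one $\theta$--vertex and one $v$--vertex. If it contains either, then it contains at most three registers. The vertex $t$ is adjacent only to $\theta$--vertices. So the largest cliques have five vertices.
\end{proof}

\begin{lem}\label{free}
Suppose that $\norm{w(p)}>0$ for every nontrivial reduced loop $p$ at $o$. Then $H_M$ is the free group $\pi_1(\Theta,o)*\langle t\rangle$. If $h=w(p_0)t^{\epsilon_1}w(p_1)\cdots t^{\epsilon_m}w(p_m)$, with $\epsilon_j=\pm1$, is a reduced expression in this free product, then
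\[\abs{h}_{A_M}\geq m+\sum_{j=0}^m\norm{w(p_j)}.\]
\end{lem}

\begin{proof}
The group $A_M$ is the HNN extension of $A_M^0$ in which $t$ centralizes $F$. By hypothesis $w(p)\notin F$ for nontrivial $p$, so the expression is also reduced in the HNN extension. The first claim follows from Britton's lemma. A geodesic word for $h$ is reduced in the HNN extension too. It therefore has the form $\omega_0t^{\epsilon_1}\omega_1\cdots t^{\epsilon_m}\omega_m$ with $\omega_j\in Fw(p_j)F$.
\end{proof}

\begin{lem}\label{legal}
If $p$ is a legal path with final contents $g$, then $w(p)=\theta(p)\,v(p)\,g$.
\end{lem}

\begin{proof}
The contents just before an edge $e$ of $p$ commute with $\theta_e$ and $v_e$. The claim follows by induction on $\abs{p}$.
\end{proof}

\begin{defn}
Deleting from a path the edges that test register $i$ cuts it into subpaths, called its \emph{$i$--blocks}. The \emph{value} of an $i$--block is the $i$th coordinate of the product of the $g_e$ along it. A block with nontrivial value is a \emph{defect}.
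\end{defn}

The next lemma says that every representative of $Fw(p)F$ must visit every defect of $p$.

\begin{lem}\label{defect}
Let $p$ be a reduced path. Write $w(p)=\phi\,\omega\,\phi'$, where $\phi,\phi'\in F$ and $\omega$ is a word in the generators of $A_M^0$. Suppose that an $i$--block of $p$ has value $\gamma\neq1$, and let $p_1$ be the part of $p$ before this block. Then $\abs{\gamma}\leq\abs{\omega}$, and $\omega$ has a prefix $\omega'$ such that
\[\phi\,\theta(\omega')\in\theta(p_1)F^{(i)}\qquad\text{and}\qquad v(\omega')\in v(p_1)V^{(i)}.\]
\end{lem}

\begin{proof}
Let $\Pi=F\times V$ and $\Pi_i=F^{(i)}\times V^{(i)}$. Let $K$ be the free product of copies of $G_i$ indexed by $\Pi/\Pi_i$, with $\Pi$ acting by permuting the factors. The relations in Definition \ref{AM} show that there is a homomorphism $A_M^0\to K\rtimes\Pi$ which is the identity on $\Pi$, maps $G_i$ to the factor indexed by $\Pi_i$, and kills the other registers.

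The $K$--component of the image of $w(p)$ is the product of the values of the $i$--blocks of $p$. The block preceded by $p_1$ is placed in the factor indexed by $c=(\theta(p_1),v(p_1))\Pi_i$. Different blocks are placed in different factors, because $\theta(p)$ is freely reduced and any two blocks are separated by a letter outside $F^{(i)}$. Hence the projection of this $K$--component to the factor $c$ is $\gamma$.

The same $K$--component is the product of the letters of $\omega$ that lie in $G_i$, where the letter following a prefix $\omega'$ is placed in the factor indexed by $(\phi\,\theta(\omega'),v(\omega'))\Pi_i$. So $\gamma$ is the product of the letters placed in the factor $c$. There are at least $\abs{\gamma}\geq1$ such letters, which proves both claims.
\end{proof}

\begin{lem}\label{middle}
Let $p$ be a reduced loop at $o$ such that neither $p$ nor its reverse $\bar p$ is legal. Let $p'$ and $p''$ be the longest legal initial segments of $p$ and $\bar p$. Then each of $p'$ and $p''$ stops with an error of length at most $\norm{w(p)}$, and
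\[\abs{p}\leq\abs{p'}+\abs{p''}+\norm{w(p)}.\]
\end{lem}

\begin{proof}
Write $p=e_1\cdots e_n$, $n'=\abs{p'}$ and $n''=\abs{p''}$. Choose $\omega$ in Lemma \ref{defect} with $\abs{\omega}=\norm{w(p)}$. The edge $e_{n'+1}$ tests a register $i$ with nontrivial content. This content is the value of the $i$--block ending just before $e_{n'+1}$, since the register was trivial when that block began. In the same way, $e_{n-n''}$ tests a register $i'$ for which the block starting just after this edge is a defect, whose value is the inverse of an error of $p''$. Lemma \ref{defect} bounds both errors by $\abs{\omega}$.

Suppose that $n'<n-n''$. In the Cayley tree of $F$, the cosets
\[\theta(e_1\cdots e_{n'})F^{(i)}\qquad\text{and}\qquad\theta(e_1\cdots e_{n-n''})F^{(i')}\]
are separated by the $n-n'-n''$ edges corresponding to $e_{n'+1},\dots,e_{n-n''}$. By Lemma \ref{defect}, each coset contains $\phi\,\theta(\omega')$ for some prefix $\omega'$ of $\omega$. Hence $n-n'-n''\leq\abs{\omega}$.
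\end{proof}

\section{The machine of an admissible function}\label{construction}

Fix an admissible function $f$ and an integer $D$ with $f(n)\leq n^D$ for $n\geq2$. Let $B$ be a power of $3^6$ with
\begin{equation}\label{B}
\log B\geq 6\kappa(D+1).
\end{equation}
Each of the numbers $64$, $7$ and $B$ is a power of one of the primes $2$, $7$ and $3$, and is congruent to $1$ modulo the other two. For $N=64^k7^l$ with $k,l\geq0$ we put
\[P_1(N)=B^k7^l,\qquad P_2(N)=64^kB^l.\]
From here on, $C$ denotes a positive integer that depends only on $f$ and on the choices made in the construction. Its value may change from line to line.

The machine will first verify that a number $N$ belongs to a certain set $R$. It will then make about $P_1(N)$ charged steps, followed by about $P_2(N)$ uncharged steps. We begin by choosing $R$.

\begin{lem}\label{R}
There is a set $R$ of numbers of the form $64^k7^l$ which satisfies the hypothesis of Lemma \ref{groupQ} and has the following properties.
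\begin{enumerate}
\item $P_2(N)\leq f(B^2P_1(N))$ for every $N\in R$.
\item For every sufficiently large $j$ there is $N\in R$ with
\[N^\kappa\leq2^j,\qquad P_1(N)\leq2^j,\qquad P_2(N)\geq f(2^j)/C.\]
\end{enumerate}
\end{lem}

\begin{proof}
Take the Turing machine of Definition \ref{admissible} for $\epsilon=1/\log B$. Put $N=64^k7^l$ in $R$ if, for some $j$ with $2^j\leq B^2P_1(N)$, this machine has an output $\lambda$ on input $j$ with $2^\lambda\geq P_2(N)$. For such $j$ we have $2^{\epsilon j}\leq 2^{2+k+l}\leq4N$. So $R$ is accepted in nondeterministic time $O(N^2)$. Property (1) holds because $2^\lambda\leq f(2^j)$.

Let $j$ be large and let $\lambda\geq\log f(2^j)-C$ be an output on input $j$. Then $j/2\leq\lambda\leq Dj$. Let $k_0$ and $l_0$ be the real numbers such that
\[k_0\log B+l_0\log 7=j,\qquad 6k_0+l_0\log B=\lambda.\]
They are nonnegative, since \eqref{B} gives $j\log B\geq\lambda\log 7$ and $\lambda\log B\geq 6j$. Let $k$ and $l$ be their integer parts, and let $N=64^k7^l$. Then
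\[2^j/B^2\leq P_1(N)\leq2^j,\qquad 2^\lambda/B^2\leq P_2(N)\leq2^\lambda,\]
so $N\in R$. Finally, $\log N\leq6(k+l)\leq6(j+\lambda)/\log B\leq j/\kappa$.
\end{proof}

Let $Q=\langle S\mid\mathcal R\rangle$ be given by Lemma \ref{groupQ} for this set $R$. We take $G_1=G_2=\Z$ and $G_3=G_4=F(S)$, and denote the contents of these registers by $x$, $y$, $u$ and $u'$. The first two are written additively. We use the same letters as names for the registers.

\begin{defn}
Let $c,d\in\N$ and $c',d'\in\Z$. The \emph{arc} $cm+c'\mapsto dm+d'$ consists of three consecutive edges $e_1,e_2,e_3$, a loop $\ell_1$ at the vertex between $e_1$ and $e_2$, and a loop $\ell_2$ at the vertex between $e_2$ and $e_3$. All five test $u$ and $u'$. Their remaining data are as follows.
\[
\begin{array}{l|ccccc}
 & e_1 & \ell_1 & e_2 & \ell_2 & e_3\\ \hline
\text{also tests} & y & & x & & y\\
\text{adds to }(x,y) & (-c',0) & (-c,1) & (0,0) & (d,-1) & (d',0)
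\end{array}
\]
\end{defn}

\begin{lem}\label{arc}
Consider a reduced path in an arc which begins with $e_1$ and is legal from contents with $x=X$.
\begin{enumerate}
\item The path does not return through $\bar e_1$.
\item If it reaches the other end, then $X=cm+c'$ for an integer $m$, the path is $e_1\ell_1^me_2\ell_2^me_3$, and it ends with $x=dm+d'$. Conversely, this path is legal from $(cm+c',0,1,1)$.
\item If it stops at an inner vertex with error $\gamma$, then its length is at most $C(\abs{X}+\abs{\gamma})$, where $C$ depends only on the arc.
\end{enumerate}
The symmetric statements hold for paths that begin with $\bar e_3$.
\end{lem}

\begin{proof}
The edge $e_1$ tests all registers except $x$. After $e_1\ell_1^m$ we have $(x,y)=(X-c'-cm,\,m)$. Returning through $\bar e_1$ would require $m=0$, and the path would not be reduced. Continuing through $e_2$ requires $X=cm+c'$. After a further $e_2\ell_2^{m'}$ we have $(x,y)=(dm',\,m-m')$. Returning through $\bar e_2$ is impossible for the same reason, and continuing through $e_3$ requires $m'=m$.

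At an inner vertex an error is the current value of $x$ or of $y$. In each case the formulas bound the numbers of turns by $C(\abs{X}+\abs{\gamma})$. The reverse of the arc is the arc $dm+d'\mapsto cm+c'$, which gives the last statement.
\end{proof}

\begin{defn}
Put $(c,\pi)=(64,2)$ if $s=1$, and $(c,\pi)=(7,7)$ if $s=2$. The \emph{amplifier} $\Theta_s$ consists of four vertices $q_0,q_1,q_2,q_3$ and the following five arcs:
\begin{align*}
q_0\to q_1&:\ 3m+1\mapsto3m+1, & q_1\to q_1&:\ cm\mapsto Bm,\\
q_1\to q_2&:\ \pi m+1\mapsto\pi m+1, & q_2\to q_2&:\ Bm\mapsto cm,\\
q_2\to q_3&:\ 3m+1\mapsto3m+1.
\end{align*}
\end{defn}

\begin{lem}\label{amplifier}
The amplifier $\Theta_s$ has the following properties.
\begin{enumerate}
\item No nontrivial reduced loop at $q_0$ is legal from any contents.
\item Let $N=64^k7^l$. Exactly one reduced path from $q_0$ to $q_3$ is legal from $(N,0,1,1)$. It ends with the same contents and has length at most $CP_s(N)$. Every reduced path from $q_0$ to $q_2$ that is legal from these contents has length at least $P_s(N)/C$.
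\item If a reduced path starting at $q_0$ is legal from $(N,0,1,1)$, with $N$ as in (2), and stops with error $\gamma$, then its length is at most $C(P_s(N)+\abs{\gamma})$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a reduced path from $q_0$ that is legal from some contents. By Lemma \ref{arc}, it consists of complete crossings of arcs, possibly followed by one incomplete crossing. No crossing is followed by its reverse.

On first reaching $q_1$ we have $x\equiv1\pmod 3$, so the closed arc at $q_1$ can only be crossed forwards. After one or more such crossings $x$ is divisible by $3$. Hence the path cannot go back from $q_1$ to $q_0$. On first reaching $q_2$ we have $x\equiv1\pmod\pi$, so the closed arc at $q_2$ can only be crossed forwards, and doing so makes $x$ divisible by $\pi$. Hence the path cannot go back from $q_2$ to $q_1$. It cannot continue from $q_3$. This proves (1).

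Now let the initial value be $N=c^rN'$, where $N'$ is prime to $3\pi$. At $q_1$ the value of $x$ runs through $c^{r-i}B^iN'$ for $i=0,1,\dots$, with $i\leq r$. The arc to $q_2$ can be crossed exactly when $i=r$. At that moment $x=P_s(N)$, so this crossing has length at least $P_s(N)/C$. At $q_2$ the same values occur in the opposite order, and the arc to $q_3$ can be crossed exactly when $x=N$. The values form two geometric progressions with largest term $P_s(N)$. Statements (2) and (3) now follow from Lemma \ref{arc}.
\end{proof}

\begin{defn}
The \emph{verifier} $\Theta_0$ has vertices $o=o_0,o_1,\dots,o_5$. For $0\leq j\leq4$ there are a loop at $o_j$ and an edge from $o_j$ to $o_{j+1}$. All of these test $u'$. Their remaining data are as follows, where $u$ is multiplied on the right.
\[
\begin{array}{c|cc|cc}
 & \multicolumn{2}{c|}{\text{loop at }o_j} & \multicolumn{2}{c}{\text{edge }o_j\to o_{j+1}}\\
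j & \text{adds to }(x,y) & \text{multiplies $u$ by} & \text{also tests} & \text{multiplies $u$ by}\\ \hline
0 & (1,0) & 1 & y & b\\
1 & (-1,1) & a & x & b\\
2 & (1,-1) & a^{-1} & y & b^{-1}\\
3 & (-1,1) & a & x & b^{-1}\\
4 & (1,-1) & a^{-1} & y & 1
\end{array}
\]
At $o_5$ there is one loop for each pair $(s,s)$ with $s\in S$ and each pair $(r,1)$ with $r\in\mathcal R$. It tests $y$ and multiplies $(u,u')$ by that pair.
\end{defn}

\begin{lem}\label{verifier}
If a legal path in $\Theta_0$ ends at $o_5$ with contents $(N,0,1,1)$, where $N\equiv1\pmod3$, then $N\in R$. For each $N\in R$ there is a reduced path of this kind with length at most $CN^\kappa$.
\end{lem}

\begin{proof}
Write $N=x+y$ for the current sum of the first two registers. Along a legal path we have $y=0$ at $o_0$ and $o_5$, and $u'=1$ away from $o_5$. Moreover, the image of $u(u')^{-1}$ in $Q$ at the vertices $o_0,\dots,o_5$ is respectively
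\[1,\quad ba^y,\quad ba^Nba^{-x},\quad ba^Nba^{-N}b^{-1}a^y,\quad ba^Nba^{-N}b^{-1}a^Nb^{-1}a^{-x},\quad W_N.\]
Indeed, these assertions hold initially, and the table shows that each legal step preserves them in both directions. Under the first hypothesis we obtain $W_N=1$ in $Q$. Since all members of $R$ are congruent to $1$ modulo $3$, Lemma \ref{groupQ}(1) gives $N\in R$.

Conversely, let $N\in R$. Going from $o_0$ to $o_5$ with $N$ turns around each of the first five loops produces the contents $(N,0,W_N,1)$. By Lemma \ref{groupQ}(2), a reduced sequence of at most $CN^\kappa$ loops at $o_5$ then makes the last two registers trivial.
\end{proof}

\begin{defn}
The machine $M$ of the function $f$ is obtained by identifying $o_5$ with the vertex $q_0$ of $\Theta_1$, and the vertex $q_3$ of $\Theta_1$ with the vertex $q_0$ of $\Theta_2$. The edges of $\Theta_0$ and $\Theta_1$ are charged, and those of $\Theta_2$ are uncharged.
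\end{defn}

\section{Subgroup distortion of free subgroups of right-angled Artin groups}

We keep the function $f$ and the machine $M$ of Section \ref{construction}.

\begin{prop}\label{loops}
Every nontrivial reduced loop $p$ at $o$ satisfies $\norm{w(p)}\geq1$ and
\[\abs{p}\leq Cf\bigl(C\norm{w(p)}\bigr).\]
\end{prop}

\begin{proof}
Put $n=\norm{w(p)}$. If all edges of $p$ are charged, then $v(p)$ is a reduced word of length $\abs{p}$. Since $v$ kills $F$, we get $n\geq\abs{p}$, and the proposition holds. So assume that $p$ has an uncharged edge.

Let $p^0$ be the longest initial segment of $p$ consisting of charged edges. It ends with $e_2\ell_2^me_3$ in the last arc of $\Theta_1$, for some $m\in\Z$. Let $p^*$ be the initial segment of $p^0$ that ends with this edge $e_2$. We first show that
\begin{equation}\label{paid}
\abs{p^*}\leq n.
\end{equation}

The segment $p^0$ is followed by a nontrivial reduced loop $\eta$ in $\Theta_2$, based at its vertex $q_0$. Suppose that, for every $i$, all $i$--blocks lying between two tests of register $i$ in $\eta$ have trivial value. Choose the initial content of each register so that it is trivial at its first test in $\eta$. Then $\eta$ is legal from these contents, contrary to Lemma \ref{amplifier}(1). Hence $\eta$ contains a defect of $p$, say for register $i$.

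The edges of $\eta$ are uncharged. So Lemma \ref{defect} shows that the coset $v(p^0)V^{(i)}$ contains an element of length at most $n$. The word $v(p^0)$ is reduced, and the shortest element of the coset is obtained by deleting its longest suffix in $V^{(i)}$. Every register is tested by $e_2$ or by $e_3$. Therefore this shortest element has length at least $\abs{p^*}$. This proves \eqref{paid}, and in particular $n\geq1$.

By Lemma \ref{amplifier}(1), neither $p$ nor $\bar p$ is legal. Let $p'$ and $p''$ be as in Lemma \ref{middle}, so that $p'$ stops with an error of length at most $n$. We claim that $\abs{p'}\leq Cf(Cn)$. If $\abs{p'}\leq\abs{p^*}$, this follows from \eqref{paid}.

Otherwise $p^*$ is legal. Once $p'$ enters an amplifier it never returns to the initial vertex of that amplifier, again by Lemma \ref{amplifier}(1). It crosses the first arc of $\Theta_1$, so it leaves the verifier with contents $(N,0,1,1)$, where $N\equiv1\pmod3$. Lemma \ref{verifier} gives $N\in R$. The path $p^*$ passes through the vertex $q_2$ of $\Theta_1$, so Lemma \ref{amplifier}(2) and \eqref{paid} give $P_1(N)\leq Cn$. By Lemma \ref{R}(1), we get $P_2(N)\leq f(Cn)$. The part of $p'$ in the verifier is contained in $p^*$. Lemma \ref{amplifier} now yields
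\[\abs{p'}\leq\abs{p^*}+C\bigl(P_1(N)+P_2(N)+n\bigr)\leq Cf(Cn).\]

The same argument applies to $\bar p$, because $\norm{w(\bar p)}=n$. Hence $\abs{p''}\leq Cf(Cn)$, and Lemma \ref{middle} completes the proof.
\end{proof}

\begin{prop}\label{distortion}
The group $H_M$ is free, and $\Dist^{H_M}_{A_M}\sim f$.
\end{prop}

\begin{proof}
By Proposition \ref{loops} and Lemma \ref{free}, $H_M=\pi_1(\Theta,o)*\langle t\rangle$. Word length in $\pi_1(\Theta,o)$ is comparable to the length of the reduced loop. Write $h\in H_M$ as in Lemma \ref{free}. Summing over the nontrivial loops $p_j$ and using superadditivity, we obtain
\[\abs{h}_{H_M}\leq m+C\sum_j f\bigl(C\norm{w(p_j)}\bigr)\leq Cf\bigl(C\abs{h}_{A_M}\bigr)\]
for $h\neq1$. Thus the distortion is dominated by $f$.

For the lower bound, let $j$ be large and choose $N\in R$ as in Lemma \ref{R}(2). By Lemmas \ref{verifier} and \ref{amplifier}, there is a legal reduced path $p$ from $o$ to the last vertex of $\Theta_2$, with final contents $g=(N,0,1,1)$, such that
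\[\abs{v(p)}\leq C\bigl(N^\kappa+P_1(N)\bigr)\leq C2^j,\qquad \abs{p}\geq P_2(N)/C\geq f(2^j)/C.\]
Let $\sigma$ be a fixed path from that vertex back to $o$, and put $h=w(p\sigma)^{-1}\,t\,w(p\sigma)$. The reduced form of $p\sigma$ has length at least $\abs{p}-\abs{\sigma}$. Hence $\abs{h}_{H_M}\geq f(2^j)/C$ for large $j$. On the other hand, $t$ commutes with $\theta(p)$, so Lemma \ref{legal} gives
\[h=\bigl(v(p)\,g\,w(\sigma)\bigr)^{-1}\,t\,\bigl(v(p)\,g\,w(\sigma)\bigr).\]
Therefore $\abs{h}_{A_M}\leq C2^j$. Since $f$ is increasing, it is dominated by the distortion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Proposition \ref{distortion} with Lemma \ref{universal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nogap}]
A function $f$ is superadditive if $f(n)/n$ is nondecreasing. It follows that $n\log(n+1)$ and $n\log\log(n+3)$ are admissible.

Fix a Turing machine that computes $g$ in binary. Let $\delta(j)$ be the largest value $g(i)$ over those $i\leq j$ on which it halts within $j$ steps, or $1$ if there are none. Then $\delta$ is nondecreasing, unbounded, and computable in time polynomial in $j$. Moreover, $\delta(j)\leq2^j$. The function $f(n)=n\,\delta(\lfloor\log n\rfloor)$ is therefore admissible. It is not linear, and $f(n)\leq n\,g(n)$.
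\end{proof}

\begin{proof}[Proof of Theorem \ref{exponents}]
Clearly (1) implies (2). Also (2) implies (3), since right-angled Artin groups have word problem solvable in polynomial time.

Assume (3), for a free subgroup $H$ of a group $A$. Condition (4) is trivial if $\alpha=1$, so let $\alpha>1$. There is $c\in\N$ such that $2^{-c}n^\alpha\leq\Dist^H_A(n)\leq2^cn^\alpha$ for all large $n$. On input $m$, put $j=(2c+1)2^m$. Guess a nonempty reduced word $z$ in a basis of $H$ of length at most $2^{c+\lceil\alpha\rceil j}$, a word of length at most $2^j$ in the generators of $A$, and a certificate that the two words are equal in $A$. If the certificate is valid, output
\[\frac{\lfloor\log\abs{z}\rfloor-c}{j}.\]
This takes time $2^{O(2^m)}$. For large $m$, every output is at most $\alpha$, and some output is at least $\alpha-(2c+1)/j=\alpha-2^{-m}$. The finitely many other inputs are handled by a table. This proves (4).

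Assume (4), with running time at most $2^{c2^m}$. We show that $n^\alpha$ is admissible. Given $\epsilon>0$ and a large input $j$, take the largest $m$ with $c2^m\leq\epsilon j/3$. Run the machine on input $m$, and replace its output $r$ by $\lfloor rj\rfloor$. This takes time $O(2^{\epsilon j})$. Every output is at most $\alpha j$, and some output is at least
\[\alpha j-2^{-m}j-1\geq\alpha j-6c/\epsilon-1.\]
Theorem \ref{main} now gives (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{others}]
Every right-angled Artin group is an undistorted subgroup of some pure braid group \cite{KK}, and hence of a braid group. It is also an undistorted subgroup of some mapping class group \cite{CLM}. Apply this to $A_\Lambda$. Braid groups and mapping class groups are automatic \cite{Epstein,Mosher}, so their word problems lie in $\mathrm{NP}$. Hence the new form of condition (1) still implies condition (3).
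\end{proof}

\section{Connection to Bestvina--Brady subgroups}

\begin{defn}
The \emph{Bestvina--Brady subgroup} of $A_\Gamma$ is the kernel of the homomorphism $A_\Gamma\to\Z$ that sends each vertex to $1$.
\end{defn}

Let $E$ be the right-angled Artin group of the path with four vertices. Its Bestvina--Brady subgroup $L$ is free of rank $3$ and has quadratic distortion \cite{Tran}. Thus there is a constant $C$ such that $\abs{z}_L\leq C\abs{z}_E^2$ for all $z\in L$, and for every large $k$ some $z\in L$ has $\abs{z}_E\leq k$ and $\abs{z}_L\geq k^2/C$.

\begin{proof}[Proof of Theorem \ref{example}]
Let $L_1$ and $L_2$ be copies of $L$, and put
\[A=\bigl\langle\, L_1\times L_2\times E,\ t_1,\ t_2\bigm| [t_1,L_1]=[t_2,L_2]=1\,\bigr\rangle.\]
This is a four-dimensional right-angled Artin group on $12$ vertices. For $z\in L$ write $\Delta(z)=(z,z,z)$. Let $H$ be generated by $\Delta(L)$, $t_1$ and $t_2$. The subgroup $\Delta(L)$ meets $L_1$ and $L_2$ trivially. By Britton's lemma, $H=\Delta(L)*\langle t_1\rangle*\langle t_2\rangle$ is free of rank $5$.

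Let $h=\Delta(z_0)r_1\Delta(z_1)\cdots r_m\Delta(z_m)$ be a reduced expression with $r_j\in\{t_1^{\pm1},t_2^{\pm1}\}$, and let $n=\abs{h}_A$. A geodesic word for $h$ has the form $\omega_0r_1\omega_1\cdots r_m\omega_m$. If $r_j=t_i^{\pm1}$, then the prefixes of the two expressions before $r_j$ differ by right multiplication by an element of $L_i$.

Retracting onto $E$, we see that $\omega_j$ maps to $z_j$. Hence $m+\sum_j\abs{z_j}_E\leq n$. Retracting the prefixes onto $L_{3-i}$, we get $\abs{z_0\cdots z_{j-1}}_L\leq n$. The same bound holds for the whole product $z_0\cdots z_m$. So $\abs{z_j}_L\leq2n$ for all $j$, and
\[\abs{h}_H=m+\sum_j\abs{z_j}_L\leq m+\sqrt{2Cn}\,\sum_j\abs{z_j}_E\leq n+\sqrt{2C}\,n^{3/2}.\]

For the lower bound, choose $z\in L$ with $\abs{z}_E\leq k$ and $\abs{z}_L\geq k^2/C$. Let $z'\in L_1$ and $z''\in E$ be the first and third coordinates of $\Delta(z)$. Then
\[\bigl(\Delta(z)\,t_2\,\Delta(z)^{-1}t_1\bigr)^k=z'\,\bigl(z''\,t_2\,(z'')^{-1}t_1\bigr)^k\,(z')^{-1}.\]
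The left side has length at least $2k^3/C$ in $H$. The right side has length at most $2Ck^2+k(2k+2)$ in $A$. Therefore $\Dist^H_A\sim n^{3/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} M.~Bestvina and N.~Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997).

\bibitem{BORS} J.-C.~Birget, A.~Yu.~Ol'shanskii, E.~Rips and M.~V.~Sapir, \emph{Isoperimetric functions of groups and computational complexity of the word problem}, Ann. of Math. (2) 156 (2002).

\bibitem{BrBr} N.~Brady and M.~R.~Bridson, \emph{There is only one gap in the isoperimetric spectrum}, Geom. Funct. Anal. 10 (2000).

\bibitem{Carr} M.~Carr, \emph{Two-generator subgroups of right-angled Artin groups are quasi-isometrically embedded}, arXiv:1412.0642.

\bibitem{CLM} M.~Clay, C.~Leininger and J.~Mangahas, \emph{The geometry of right-angled Artin subgroups of mapping class groups}, Groups Geom. Dyn. 6 (2012).

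\bibitem{Conway} J.~H.~Conway, \emph{Unpredictable iterations}, Proceedings of the Number Theory Conference, Boulder, 1972.

\bibitem{DR} P.~Dani and T.~Riley, \emph{The distortion of finitely generated subgroups in hyperbolic groups}, arXiv:2611.26326.

\bibitem{Epstein} D.~B.~A.~Epstein et al., \emph{Word processing in groups}, Jones and Bartlett, 1992.

\bibitem{Green} E.~R.~Green, \emph{Graph products of groups}, Ph.D. thesis, University of Leeds, 1990.

\bibitem{Gromov} M.~Gromov, \emph{Hyperbolic groups}, in: Essays in group theory, Springer, 1987.

\bibitem{HN} G.~C.~Hruska and H.~T.~Nguyen, \emph{Distortion of surfaces in graph manifolds}, Algebr. Geom. Topol. 19 (2019).

\bibitem{Kap} I.~Kapovich, \emph{The combination theorem and quasiconvexity}, Internat. J. Algebra Comput. 11 (2001).

\bibitem{Kaz} I.~Kazachkov, \emph{The membership problem for right-angled Artin groups and mapping class groups}, arXiv:2611.37215.

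\bibitem{KK} S.-h.~Kim and T.~Koberda, \emph{Anti-trees and right-angled Artin subgroups of braid groups}, Geom. Topol. 19 (2015).

\bibitem{LS} M.~Lohrey and B.~Steinberg, \emph{The submonoid and rational subset membership problems for graph groups}, J. Algebra 320 (2008).

\bibitem{Mih} K.~A.~Mihailova, \emph{The occurrence problem for direct products of groups}, Dokl. Akad. Nauk SSSR 119 (1958).

\bibitem{Mosher} L.~Mosher, \emph{Mapping class groups are automatic}, Ann. of Math. (2) 142 (1995).

\bibitem{Nguyen} H.~T.~Nguyen, \emph{Subgroup distortion in free-by-cyclic groups with linearly growing monodromy}, arXiv:2611.16111.

\bibitem{NS} H.~T.~Nguyen and H.~Sun, \emph{Subgroup distortion of $3$--manifold groups}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem{Ol97} A.~Yu.~Ol'shanskii, \emph{On subgroup distortion in finitely presented groups}, Sb. Math. 188 (1997).

\bibitem{Ol18} A.~Yu.~Ol'shanskii, \emph{Polynomially-bounded Dehn functions of groups}, J. Comb. Algebra 2 (2018).

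\bibitem{OS} A.~Yu.~Ol'shanskii and M.~V.~Sapir, \emph{Length and area functions on groups and quasi-isometric Higman embeddings}, Internat. J. Algebra Comput. 11 (2001).

\bibitem{SBR} M.~V.~Sapir, J.-C.~Birget and E.~Rips, \emph{Isoperimetric and isodiametric functions of groups}, Ann. of Math. (2) 156 (2002).

\bibitem{Tran} H.~C.~Tran, \emph{Geometric embedding properties of Bestvina--Brady subgroups}, Algebr. Geom. Topol. 17 (2017); arXiv:1606.00539.

\end{thebibliography}

\end{document}
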